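\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3.5cm]{geometry}
\newcommand{\Z}{\ensuremath{\mathbb{Z}}}
\newcommand{\R}{\ensuremath{\mathbb{R}}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Decomposing highly edge-connected multigraphs into isomorphic copies of a fixed tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T$ be a tree with $m$ edges. Every sufficiently edge-connected simple graph of size divisible by $m$ decomposes into copies of $T$. This is false for multigraphs, where Merker showed that one still obtains homomorphic copies. We determine asymptotically how many parallel edges can be allowed: the decomposition into isomorphic copies exists as soon as no vertex sends more than a fraction $1/(m+O(m^{5/6}))$ of its edges to a single neighbour. For every tree, the statement fails for the fraction $1/(m-1)$. It follows that every simple graph of minimum degree $m+O(m^{5/6})$ has a fractional $T$-decomposition, which is an asymptotic form of the fractional relaxation of a conjecture of Bar\'at, Gerbner and Thomass\'e. The main tool is a random injective embedding of $T$ which gives the same measure on copies of $T$ whichever edge it starts from.
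\end{abstract}

\section{Introduction}

A graph has a \textit{$T$-decomposition} if its edges can be partitioned into subgraphs isomorphic to $T$. The following theorem was conjectured by Bar\'at and Thomassen~\cite{BT} and proved by Bensmail, Harutyunyan, Le, Merker and Thomass\'e~\cite{BHLMT}.

\begin{theorem}\emph{\cite{BHLMT}}\label{thm-BT}
Let $T$ be a tree with $m$ edges. Every simple graph of sufficiently large edge-connectivity whose size is divisible by $m$ has a $T$-decomposition.
\end{theorem}

The proof has two halves. Merker~\cite{merker} constructed a decomposition into homomorphic copies of $T$, in which different vertices of $T$ may coincide, and these copies are repaired in~\cite{BHLMT}. Hasanvand~\cite{hasanvand} later showed that edge-connectivity $O(m)$ suffices if the minimum degree is at least $2^{O(m)}$. The exponential term is the cost of the repair. According to a conjecture of Bar\'at, Gerbner and Thomass\'e, keeping the vertices distinct should cost essentially nothing.

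\begin{conjecture}\emph{\cite{BG}}\label{conj-BGT}
Let $T$ be a tree with $m$ edges. Every simple graph with $m$ edge-disjoint spanning trees whose size is divisible by $m$ has a $T$-decomposition.
\end{conjecture}

Merker's theorem allows parallel edges. As he pointed out, Theorem~\ref{thm-BT} does not: two vertices joined by many edges contain no tree with two edges. The purpose of this paper is to find out where the boundary between the two theorems lies. We measure the distance from simplicity as follows.

\begin{definition}
A graph without isolated vertices is \textit{$D$-spread} if, for all vertices $u$ and $v$, at most $d(u)/D$ edges join $u$ to $v$.
\end{definition}

A simple graph is $D$-spread exactly when its minimum degree is at least $D$, and replacing every edge by the same number of parallel edges does not affect the property. The multiples of $K_m$ are $(m-1)$-spread and arbitrarily highly edge-connected, but have too few vertices to contain a tree with $m$ edges. Our main result says that this example is asymptotically the worst one, for every tree.

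\begin{theorem}\label{thm-main}
There is an absolute constant $C$ such that, for every tree $T$ with $m$ edges, there is a natural number $k(T)$ with the following property:

If $G$ is a $k(T)$-edge-connected $(m+Cm^{5/6})$-spread graph, possibly with parallel edges, and the size of $G$ is divisible by $m$, then $G$ has a $T$-decomposition.
\end{theorem}

There is no restriction on the degrees of $T$, on the order of $G$, or on how much the degrees of $G$ vary. Theorem~\ref{thm-main} contains Theorem~\ref{thm-BT}, and its proof uses neither that theorem nor homomorphic decompositions.

A \textit{fractional $T$-decomposition} assigns non-negative weights to the copies of $T$ so that the copies through each edge have total weight 1. Since the edge-connectivity can be raised by multiplying all edges, we obtain the following.

\begin{theorem}\label{thm-frac}
Let $T$ be a tree with $m$ edges. Every simple graph of minimum degree at least $m+Cm^{5/6}$ has a fractional $T$-decomposition.
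\end{theorem}

So the minimum degree that forces a single copy of $T$ is, asymptotically, enough to cover all edges evenly. In particular, the fractional relaxation of Conjecture~\ref{conj-BGT} holds with $m+o(m)$ spanning trees. We do not prove Conjecture~\ref{conj-BGT} itself, even up to a constant factor. What is asymptotically optimal in Theorem~\ref{thm-main} is the spread, and our $k(T)$ is very large.

The central ingredient is a random embedding of $T$ which never repeats a vertex and yet keeps the reversibility of a random walk. For regular simple graphs it amounts to running through a random ordering of the vertices and always taking the next neighbour. Vertex orderings and their symmetries also underlie the recent proof of the Erd\H{o}s--S\'os conjecture, see~\cite{frederickson, RS, wood}, and trees are embedded by moving along an ordering in the counting argument of~\cite{counting}. Those arguments average over the whole graph. We need an estimate at each individual edge, and we need it for weighted graphs.

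Section 2 lists the results we quote. In Section 3 we reduce Theorem~\ref{thm-main} to a weighted fractional theorem and an absorbing theorem, which are proved in Sections 4 and 5. Section 6 returns to simple graphs.

\section{Methods}

Graphs are finite and loopless, and parallel edges are allowed. We write $e(G)$ for the size of $G$, $\delta(G)$ for its minimum degree, and $d(v,G)$ or $d(v)$ for the degree of $v$. For a set $S$ of vertices, $\partial_G(S)$ is the number of edges with exactly one end in $S$. A function on vertices is extended to sets by summation, so that for example $d(S,G)=\sum_{v\in S}d(v,G)$.

We need three facts about edge-connectivity. The first combines the theorem of Nash-Williams~\cite{NW} and Tutte~\cite{tutte} with a consequence of~\cite{ENV}, see~\cite[Lemma 2.4]{merker}.

\begin{theorem}\emph{\cite{ENV, merker, NW, tutte}}\label{thm-trees}
Every $2q$-edge-connected graph has $q$ edge-disjoint spanning trees. Every $8kq$-edge-connected graph $G$ has a $q$-edge-connected spanning subgraph $H$ with $d(v,H)<d(v,G)/k$ for all $v$.
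\end{theorem}

To \textit{lift} a vertex $v$ of even degree is to pair up its edges, replace each pair $uv,vw$ by an edge $uw$, and delete $v$ and all loops.

\begin{theorem}\emph{\cite{frank, mader}}\label{thm-mader}
Let $k\geq 2$. In a $k$-edge-connected graph with at least three vertices, every vertex of even degree can be lifted so that the graph remains $k$-edge-connected.
\end{theorem}

\begin{theorem}\emph{\cite{LTWZ}}\label{thm-LTWZ}
Let $G$ be $(3m-2)$-edge-connected and let $p:V(G)\to\Z$ satisfy $p(V(G))\equiv e(G) \pmod m$. Then $G$ has an orientation with $d^+(v)\equiv p(v)\pmod m$ for all $v$.
\end{theorem}

We also use Hakimi's theorem~\cite{hakimi}: for an integer-valued function $q$, a graph $G$ has an orientation with outdegrees $q$ if $q(V(G))=e(G)$ and $q(S)\geq e(G[S])$ for all $S$.

The next three theorems serve to round fractional objects.

\begin{theorem}\emph{\cite{BF}}\label{thm-BF}
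Consider a finite set system in which every element lies in at most $t$ sets. Any weights in $[0,1]$ on the elements can be rounded to $0$ or $1$ so that the weight of each set changes by at most $t$.
\end{theorem}

In particular, for $0<\alpha<1$ every graph $G$ has a spanning subgraph in which each degree and each edge multiplicity is within 3 of $\alpha$ times its value in $G$. We call it an \textit{$\alpha$-sample}. If $G$ is $D$-spread and $\delta(G)$ is large in terms of $\alpha$ and $D$, then an $\alpha$-sample is $(D-1)$-spread.

The following is a special case of the ``nibble with reserves'' of Delcourt and Postle~\cite{DP1}, as stated in~\cite[Section 2.2]{DP2}.

\begin{theorem}\emph{\cite{DP1, DP2}}\label{thm-DP}
For every $m\geq2$ there is $\alpha>0$ such that the following holds for all sufficiently large $N$. Let $X$ and $Y$ be disjoint sets, and let $\mathcal H_1$ and $\mathcal H_2$ be $m$-uniform hypergraphs on $X$ and on $X\cup Y$ respectively, where each edge of $\mathcal H_2$ has exactly one vertex in $X$. Suppose that
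\begin{itemize}
\item all degrees in $\mathcal H_1$ lie between $N-\sqrt N$ and $N$,
\item in $\mathcal H_2$, the degrees are at least $N^{1-\alpha}$ on $X$ and at most $N$ on $Y$, and
\item any two vertices lie in at most $\sqrt N$ edges of $\mathcal H_1\cup\mathcal H_2$.
\end{itemize}
Then $\mathcal H_1\cup\mathcal H_2$ has a matching that covers $X$.
\end{theorem}

\begin{theorem}\emph{\cite{MSS}}\label{thm-MSS}
Let $a>0$, and let $z_1,z_2,\ldots,z_r$ be independent random vectors with finite support such that $\sum_i \mathbb E\, z_iz_i^{\top}\preceq aI$ and always $\|z_i\|^2\leq a$. Then $\sum_i z_iz_i^{\top}\preceq 4aI$ with positive probability.
\end{theorem}

This is the main theorem of Marcus, Spielman and Srivastava with their parameter equal to 1, after scaling and adding deterministic vectors to make the expected sum the identity.

Finally, we use Montgomery's robustly matchable graphs.

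\begin{lemma}\emph{\cite[Lemma 10.7]{montgomery}}\label{lem-template}
For every sufficiently large $\ell$ there is a bipartite graph of maximum degree at most $100$ with classes $X$ and $Y\cup Z$, where $|X|=3\ell$ and $|Y|=|Z|=2\ell$, such that $X$ can be matched onto $Y\cup Z'$ for every $Z'\subseteq Z$ with $|Z'|=\ell$.
\end{lemma}

\section{Proof strategy for Theorem~\ref{thm-main}}

Unless we say otherwise, $T$ is a tree with $m\geq m_0$ edges, where $m_0$ is a large absolute constant. We put
$$\eps=m^{-1/6}\qquad\mbox{and}\qquad D_j=(1+j\eps)m\quad\mbox{for } 1\le j\le 4.$$
We fix a leaf of $T$ with neighbour $t^*$, and write $T^-$ for the tree obtained by deleting this leaf.

A \textit{weighting} of a finite set $V$ is a symmetric function $c:V\times V\to[0,\infty)$ with $c(v,v)=0$ and $c(v):=\sum_w c(v,w)>0$ for all $v$. It is $D$-spread if $c(v,w)\leq c(v)/D$ for all $v,w$. The edge multiplicities of a $D$-spread graph are an example. For an injection $\varphi:V(T)\to V$, let
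$$\nu_c(\varphi)=\prod_{st\in E(T)}c(\varphi(s),\varphi(t))\prod_{t\in V(T)}c(\varphi(t))^{1-d(t,T)}.$$
Given non-negative numbers $x(\varphi)$, the \textit{load} of a pair $uv$ is the sum of $x(\varphi)$ over all $\varphi$ that map an edge of $T$ to $uv$.

The first of our two technical theorems is the only place where nearly all edges are dealt with.

\begin{theorem}\label{thm-weighted}
For every $D_3$-spread weighting $c$ there are numbers $x(\varphi)$ with $0\leq x(\varphi)\leq e^{3m}\nu_c(\varphi)$ such that every pair $uv$ has load exactly $c(u,v)$.
\end{theorem}

The second is the only place where edge-connectivity is needed beyond its effect on the minimum degree.

\begin{theorem}\label{thm-absorber}
There is $\gamma=\gamma(m)>0$ such that every $D_4$-spread graph $G$ of sufficiently large edge-connectivity has edge-disjoint spanning subgraphs $A$ and $R$ such that
\begin{itemize}
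\item $d(v,A\cup R)\leq \frac{\eps}{4}d(v,G)$ for all $v$,
\item $R$ is $D_1$-spread and $d(v,R)\geq\gamma\, d(v,G)$ for all $v$, and
\item $A\cup R'$ has a $T$-decomposition for every $R'\subseteq R$ with $e(A\cup R')$ divisible by $m$.
\end{itemize}
\end{theorem}

As in~\cite{DP2}, we shall round a fractional decomposition of $G-E(A\cup R)$ with the help of some edges of $R$, and let $A$ absorb the rest of $R$. For this, and again in Section 5, we need a crude way of placing a small number of trees.

Let $H$ be a $D_1$-spread graph. A \textit{request} at a vertex $v$ consists of a tree $T'\in\{T,T^-\}$ and a set of at most 100 forbidden vertices other than $v$. An \textit{answer} is a copy of $T'$ in $H$ that avoids the forbidden vertices and has $t^*$ at $v$. The \textit{random answer} is grown from $v$, each new edge being chosen uniformly among the edges at the appropriate vertex that lead neither to a used nor to a forbidden vertex. The admissible edges always form a fraction at least $1-(m+100)/D_1\geq\eps/4$. Put $K=(4/\eps)^m$ and $\kappa=1/(16m^2K)$.

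For a homomorphism $\psi$ from $T'$ to $H$, which specifies the images of the edges as well, put $\omega(\psi)=\prod_t d(\psi(t),H)^{1-d(t,T')}$. For distinct edges $f,f'$ of $T'$ and edges $e,e'$ of $H$ we have
\begin{align}\label{eq-omega}
\sum_{\psi(f)=e}\omega(\psi)=2 \qquad\mbox{and}\qquad \sum_{\psi(f)=e,\ \psi(f')=e'}\omega(\psi)\leq\frac{2}{\delta(H)}.
\end{align}
Indeed, once $f$ is placed on $e$ in one of the two possible ways, $\omega(\psi)$ is the probability of obtaining $\psi$ by growing $T'$ outwards along uniformly random edges.

\begin{lemma}\label{lem-requests}
Let $H$ be $D_1$-spread, and suppose there are at most $a\,d(v,H)$ requests at each vertex $v$.
\begin{itemize}
\item[(a)] The expected number of random answers containing a given edge is at most $2mKa$. For two given edges it is at most $2m^2Ka/\delta(H)$. A single random answer contains a given edge with probability at most $mK/\delta(H)$.
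\item[(b)] If $a\leq\kappa$, then the requests have pairwise edge-disjoint answers.
\end{itemize}
\end{lemma}

\begin{proof}
A random answer at $v$ equals $\psi$ with probability at most $K\omega(\psi)/d(v,H)$, so the first two bounds in (a) follow from~\eqref{eq-omega}. The third holds since each step picks a given edge with probability at most $4/(\eps\delta(H))$.

For (b), choose the answers independently, and let $B_{ij}$ be the event that answers $i$ and $j$ share an edge. By (a), $\sum_j\mathbb P(B_{ij})\leq m\cdot2mK\kappa=1/8$ for each $i$. Thus the events sharing an index with $B_{ij}$ have total probability at most $1/4$, and the asymmetric Local Lemma (see~\cite{MR}) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Suppose first that $m\geq m_0$ and that $G$ is $D_4$-spread. Take $A$ and $R$ from Theorem~\ref{thm-absorber}. Then $G_0=G-E(A\cup R)$ is $D_3$-spread. It suffices to find edge-disjoint copies of $T$ in $G_0\cup R$ that cover $G_0$, since what remains has the form $A\cup R'$ and has size divisible by $m$. We apply Theorem~\ref{thm-DP} with $X=E(G_0)$ and $Y=E(R)$.

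Apply Theorem~\ref{thm-weighted} to the multiplicities of $G_0$, and divide each $x(\varphi)$ equally among the possible choices of parallel edges. Each resulting embedding $\psi$ gets weight at most $e^{3m}\omega(\psi)$. This gives a weighted hypergraph on $X$ in which every degree is 1 and, by~\eqref{eq-omega}, every codegree is at most $2m^2e^{3m}/\delta(G_0)$.

Next, for each edge $e=uv$ of $G_0$, make a request for $T^-$ in $R$ at one end $v$, forbidding $u$. Every answer forms a copy of $T$ together with $e$, and we weight this copy by the probability of the answer. This gives a second weighted hypergraph, with degrees 1 on $X$. By Lemma~\ref{lem-requests}(a), its degrees on $Y$ are at most $K'=2mK/\gamma$ and its codegrees are at most $mK'/\delta(R)$.

Fix $N$ large in terms of $m$ and $K'$. Multiply the first weights by $N-m^2$ and the second by $N/(2K')$. If $k(T)$ is large enough, all codegrees in both hypergraphs, and hence all weights, are still at most 1. Round each hypergraph by Theorem~\ref{thm-BF}, changing every degree and codegree by at most $m^2$. The results $\mathcal H_1$ and $\mathcal H_2$ satisfy the hypotheses of Theorem~\ref{thm-DP}, which gives the required copies.

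Now suppose that $m<m_0$. Glue $r=\lceil m_0/m\rceil$ copies of $T$ at a common vertex to get a tree $\widehat T$ with $m_0\le e(\widehat T)<2m_0$. With $C=4m_0$, the graph $G$ is $(4m_0+1)$-spread. If $k(T)$ is large, it remains $4m_0$-spread and highly edge-connected after the deletion of any $2m_0$ edges. We can therefore greedily remove fewer than $r$ copies of $T$ so that the size becomes divisible by $e(\widehat T)$, and then apply the first case to $\widehat T$.
\end{proof}

\section{Proof of Theorem~\ref{thm-weighted}}

Until the last proof of this section, $c$ is a $D_1$-spread weighting of $V$. Put
$$P(v,w)=\frac{c(v,w)}{c(v)}\leq\frac1{D_1}\qquad\mbox{and}\qquad L=\left(1+\frac\eps2\right)m.$$

Let $S$ be a tree with $r\leq m$ edges. Order its vertices $s_0,s_1,\ldots,s_r$ so that $s_0s_1$ is an edge and each $s_i$ with $i\geq2$ has exactly one earlier neighbour, its \textit{parent} $p_i$. The \textit{process for $S$} starts by placing $s_0$ and $s_1$ on two given vertices $\varphi(s_0)\neq\varphi(s_1)$, which count as \textit{used}. Every other vertex $w$ receives an independent \textit{threshold}, uniform in $[0,1]$. Every vertex $w$ has an \textit{exposure} $y_w$, initially 0. Steps $i=2,\ldots,r$ then run in continuous time:
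\begin{quote}
During step $i$, each exposure $y_w$ grows at rate $P(\varphi(p_i),w)$. The step ends when the exposure of an unused vertex reaches its threshold. That vertex becomes $\varphi(s_i)$ and is used from then on.
\end{quote}
Let $h_i$ be the duration of step $i$. If the clock reaches $L$, the process stops and \textit{fails}. Otherwise it \textit{succeeds}, and $\varphi$ is an injection. At all times
\begin{align}\label{eq-exposure}
1-y_w\geq 1-L/D_1\geq\eps/4.
\end{align}

In one argument we need a \textit{late start}. Here the clock starts at some $t_0<L$, some further vertices are used from the outset, the initial exposures are given numbers $0\le y^0_w\leq t_0/D_1$, and the threshold of an unused vertex $w$ is uniform in $[y_w^0,1]$. Inequality~\eqref{eq-exposure} still holds.

An outcome $(\varphi,h)$ with $t_0+\sum h_i<L$ and with final exposures $y_w=y_w^0+\sum_ih_iP(\varphi(p_i),w)$ has density
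\begin{align}\label{eq-density}
\prod_{i=2}^rP(\varphi(p_i),\varphi(s_i))\cdot\frac{\prod_{w\text{ unused at the end}}(1-y_w)}{\prod_{w\text{ unused at the start}}(1-y^0_w)}
\end{align}
with respect to $dh_2\cdots dh_r$. To see this, note that the outcome occurs exactly when the threshold of each $\varphi(s_i)$ is its exposure at the end of step $i$, and the threshold of each vertex that stays unused exceeds its final exposure. The map from $h$ to the former thresholds is triangular with diagonal entries $P(\varphi(p_i),\varphi(s_i))$. For the ordinary start, the denominator in~\eqref{eq-density} is 1.

Whatever first edge and order we choose, each vertex $s$ of $S$ is a parent exactly $d(s,S)-1$ times. We may therefore think of the durations as attached to the vertices of $S$, with $d(s,S)-1$ of them at $s$. Then the final exposures do not depend on these choices. This has two consequences.

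\begin{lemma}\label{lem-symmetry}
Consider the ordinary start.
\begin{itemize}
\item[(a)] Given the first edge and its image, the joint distribution of $\varphi$ and the final exposures, on the event of success, does not depend on the order of the other vertices of $S$.
\item[(b)] For $S=T$ and an injection $\varphi$, let $\mu(\varphi)$ be $c(\varphi(s_0),\varphi(s_1))$ times the probability that the process started at $\varphi(s_0),\varphi(s_1)$ succeeds with result $\varphi$. Then $\mu(\varphi)$ does not depend on the first edge, and $\mu(\varphi)\leq e^{2m}\nu_c(\varphi)$.
\end{itemize}
\end{lemma}

\begin{proof}
The first edge determines the parents, so (a) is immediate from~\eqref{eq-density}. Integrating~\eqref{eq-density} gives
$$\mu(\varphi)=\nu_c(\varphi)\int_{h\geq0,\ \sum h_i<L}\ \prod_{w\notin\varphi(V(T))}(1-y_w)\,dh.$$
Neither factor depends on the first edge, and the integral is at most $L^{m-1}/(m-1)!\leq e^{2m}$.
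\end{proof}

By (b), $\mu$ loads all pairs almost in proportion to $c$, provided that the process is likely to succeed from \emph{every} starting pair. The next three lemmas prove this.

Given the past, the thresholds of the unused vertices $w$ are independent and uniform in $[y_w,1]$. So while the current parent sits at $u$, an unused vertex $w$ is chosen at rate $P(u,w)/(1-y_w)$. For every $v\in V$, define
$$\Lambda(v)=\sum_{w\text{ unused}}\frac{P(v,w)}{1-y_w}.$$
The current step ends at rate $\Lambda(u)$, and we want to show that this rate is rarely much less than 1. Put $\xi=\eps/30$ and $\eta=\exp(-m^{1/6}/10^6)$.

\begin{lemma}\label{lem-fixed}
Fix a vertex $v$ and any state of the process, with an ordinary or a late start. The probability that $\Lambda(v)$ later falls more than $\xi$ below its present value is at most $\eta$.
\end{lemma}

\begin{proof}
While the parent sits at $u$, the term of $w$ in $\Lambda(v)$ grows at rate $P(v,w)P(u,w)/(1-y_w)^2$, and it drops to 0 at rate $P(u,w)/(1-y_w)$. These effects cancel in expectation, so $\Lambda(v)$ is a martingale. By~\eqref{eq-exposure}, its jumps have size at most $b=4/(\eps m)$ and total rate at most $4/\eps$. Since $e^x-1-x\leq x^2$ on $[0,1]$, the process $\exp(-\lambda\Lambda(v)-4\lambda^2b^2t/\eps)$, where $t$ is the time, is a supermartingale for $0<\lambda\leq1/b$. As $t\leq2m$, optional stopping bounds the probability in question by
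$$\exp\left(-\lambda\xi+\frac{128\lambda^2}{\eps^3m}\right).$$
For $\lambda=\xi\eps^3m/256$ this equals $\exp(-\xi^2\eps^3m/512)\leq\eta$.
\end{proof}

We need such a bound at a vertex chosen by the process itself. A union bound is not available, because the number of candidates is not bounded in terms of $m$. Instead we run part of the process backwards from the candidate.

\begin{lemma}\label{lem-path}
Let $S$ be the path $s_0s_1\ldots s_r$, with an ordinary start. The probability that the process succeeds and ends with $\Lambda(\varphi(s_r))<1-2\xi$ is at most $m^5\eta$.
\end{lemma}

\begin{proof}
Call such an outcome \textit{bad}, and write $u_i=\varphi(s_i)$, $v=u_r$ and $v'=u_{r-1}$. In a bad outcome there is an index $j$ with $1\leq j\leq r-2$ and $P(v,u_j)\geq m^{-2}$. Otherwise $\sum_iP(v,u_i)\leq3/m$, and so $\Lambda(v)\geq1-3/m\geq1-\xi$. We fix $j$ and consider the bad outcomes for which $j$ is the least such index.

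Let $E=(u_2,\ldots,u_j;h_2,\ldots,h_{j+1})$. This determines the time $t_0$ and the exposures $y^0_w$ at the end of step $j+1$. Put
$$a(E)=\prod_{i=2}^jP(u_{i-1},u_i)\prod_{w\notin\{u_0,\ldots,u_j\}}(1-y_w^0).$$
Exposures only grow, so $a(E)$ is at most the density of the outcome of steps $2,\ldots,j$. Since $h_{j+1}<L$, summing and integrating $a(E)$ over all $E$ gives at most $L$.

Given $E$, $v$ and $v'$, let the \textit{backward process} be the process for a path with $r-j$ edges whose first two vertices are placed on $v$ and $v'$. It has a late start at time $t_0$, with exposures $y^0$ and with $u_0,\ldots,u_{j-1}$ already used. Our outcome corresponds to the backward outcome $u_r,u_{r-1},\ldots,u_j$ with durations $h_r,\ldots,h_{j+2}$. Let $b$ be the density of the latter. The two outcomes end with the same used vertices and the same exposures, and hence with the same $\Lambda(v)$. From~\eqref{eq-density} and the identity $c(u)P(u,w)=c(w)P(w,u)$, the density of our outcome is
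\begin{align}\label{eq-reverse}
a(E)\cdot\frac{c(v)P(v,v')}{c(u_j)}\cdot\frac{1-y^0_{u_j}}{(1-y^0_v)(1-y^0_{v'})}\cdot b.
\end{align}
The third factor is at most $16/\eps^2$.

By the minimality of $j$, the backward process starts with
$$\Lambda(v)\geq1-P(v,u_0)-P(v,v')-(j-1)m^{-2}\geq1-\xi.$$
In this process $v$ is a fixed vertex. So for fixed $E$, $v$ and $v'$, Lemma~\ref{lem-fixed} shows that the total of $b$ over the bad outcomes is at most $\eta$. Next, $\sum_{v'}P(v,v')=1$. Finally, each relevant $v$ satisfies $c(v)\leq m^2c(v,u_j)$, so the sum of $c(v)/c(u_j)$ over these $v$ is at most $m^2$.

Hence the total of~\eqref{eq-reverse} is at most $16Lm^2\eta/\eps^2\leq m^4\eta$. Summing over $j$ completes the proof.
\end{proof}

\begin{lemma}\label{lem-success}
From every ordinary start, the process for $T$ fails with probability at most $\eps/4$.
\end{lemma}

\begin{proof}
Call step $i$ \textit{slow} if it is reached and begins with $\Lambda(\varphi(p_i))<1-3\xi$. This event is determined by the final state of the process for the subtree $S$ on $s_0,\ldots,s_{i-1}$. By Lemma~\ref{lem-symmetry}(a), we may compute its probability using any order of $S$ with the same first edge. We choose one that begins with the shortest path containing both the edge $s_0s_1$ and the vertex $p_i$, which is an end of this path. Apply Lemma~\ref{lem-path} to the path, and then Lemma~\ref{lem-fixed} to the remaining steps with $v=\varphi(p_i)$. It follows that step $i$ is slow with probability at most $(m^5+1)\eta$.

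Within a step, $\Lambda$ does not decrease. Up to the first slow step, the durations are therefore dominated by independent exponential variables of rate $1-3\xi=1-\eps/10$. The sum of $m$ such variables has mean at most $(1+\eps/4)m$ and variance at most $2m$. By Chebyshev's inequality, it reaches $L$ with probability at most $32/(\eps^2m)$. Altogether, the process fails with probability at most $32m^{-2/3}+2m^6\eta\leq\eps/4$.
\end{proof}

\begin{corollary}\label{cor-approx}
For every $D_1$-spread weighting $c$ there are numbers $0\le x(\varphi)\leq e^{2m}\nu_c(\varphi)$ such that every pair $uv$ has load between $(1-\eps/4)c(u,v)$ and $c(u,v)$.
\end{corollary}

\begin{proof}
Take $x=\mu/(2m)$. There are $2m$ ways to place an edge of $T$ on $uv$. For each of them, compute $\mu$ with that edge as the first edge. The injections extending the placement then have total $\mu$-measure $c(u,v)$ times the probability of success.
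\end{proof}

The error is small at every single pair, so it can be removed by iteration.

\begin{proof}[Proof of Theorem~\ref{thm-weighted}]
Now let $c$ be $D_3$-spread. We construct weightings $r_0=c,r_1,r_2,\ldots$ with $2^{-i}c\leq r_i\leq(1+\eps/2)2^{-i}c$. Given $r_i$, put $c_i=r_i-2^{-i-1}c$. Then
$$2^{-i-1}c\leq c_i\leq(1+\eps)2^{-i-1}c,$$
and $c_i$ is $D_1$-spread because $(1+\eps)^2\leq1+3\eps$. Let $x_i$ be given by Corollary~\ref{cor-approx} for $c_i$, and obtain $r_{i+1}$ from $r_i$ by subtracting the loads of $x_i$. Then $0\leq r_{i+1}-2^{-i-1}c\leq\eps c_i/4\leq(\eps/2)2^{-i-1}c$, as required.

Since $r_i\to0$, the loads of $x=\sum_ix_i$ are exactly $c$. The function $\nu_c$ is homogeneous of degree 1 in $c$, so $\nu_{c_i}\leq(1+\eps)^m2^{-i-1}\nu_c$. Hence $x\leq e^{3m}\nu_c$.
\end{proof}

\section{Proof of Theorem~\ref{thm-absorber}}

A copy of $T^-$ with $t^*$ at $v$ can be completed to $T$ by one more edge at $v$. A stock of such copies will absorb any graph that has an orientation with certain prescribed outdegrees; leaves are used in a similar way in~\cite{ABCT}. To reach these outdegrees, we must remove the right number of whole copies of $T$ from every part of the graph. We therefore first set aside copies of $T$ which are present everywhere, but of which only few cross any cut. The use of Theorem~\ref{thm-MSS} to select thin subgraphs from edges of small effective resistance comes from the study of thin spanning trees~\cite{AO, HO}.

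The \textit{root} of a copy of $T$ is the image of $t^*$. A copy \textit{crosses} a set $S$ if it has vertices both inside and outside $S$. Put $g=40m^4$ and $\beta=\kappa/(4g)$.

\begin{lemma}\label{lem-spare}
Let $W$ be a $D_1$-spread graph of sufficiently large minimum degree. Then $W$ contains a family $\mathcal F$ of edge-disjoint copies of $T$ with the following properties, where $\sigma(v)$ is the number of members with root $v$.
\begin{itemize}
\item[(a)] Every set $S$ is crossed by at most $\partial_W(S)/(10m)$ members of $\mathcal F$.
\item[(b)] Every set $S$ satisfies $\sigma(S)+\partial_W(S)/10\geq\beta\, d(S,W)$.
\item[(c)] Every vertex $v$ has $\sigma(v)=0$ or $\sigma(v)\geq\beta\, d(v,W)$.
\end{itemize}
\end{lemma}

\begin{proof}
For an edge $e=uv$, let $\chi_e=\mathbf 1_u-\mathbf 1_v$. Let $M=\sum_e\chi_e\chi_e^{\top}$ be the Laplacian of $W$, and $M^+$ its pseudoinverse. Call $e$ \textit{weak} if its effective resistance $\chi_e^{\top}M^+\chi_e$ exceeds $1/(mg)$. By Kirchhoff's theorem, this resistance is the probability that $e$ lies in a uniformly random spanning tree of its component. So every set $S$ spans at most $mg|S|$ weak edges.

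By Lemma~\ref{lem-requests}(b), there are edge-disjoint copies of $T$ in $W$ of which $\lfloor\kappa d(v,W)\rfloor$ have root $v$, for each $v$. Discard those containing a weak edge. Among the copies with root in $S$, this affects at most $\partial_W(S)$ that cross $S$ and at most $mg|S|$ that do not. At each root, arrange the remaining copies into as many groups of size $g$ as possible. Since the minimum degree is large, the number of groups with root in $S$ is at least
$$\frac1g\Big(\kappa\, d(S,W)-\partial_W(S)-(1+mg+g)|S|\Big)\geq2\beta\, d(S,W)-\frac{\partial_W(S)}{10}.$$
If a vertex $v$ has fewer than $\beta d(v,W)$ groups, discard them all. Any choice of one copy from each remaining group satisfies (b) and (c).

For a copy $F$ with root $v$, let $z_F=\sum_{u\in V(F)}(\mathbf 1_u-\mathbf 1_v)$. This is a linear combination of the vectors $\chi_e$, $e\in E(F)$, with coefficients of absolute value at most $m$. By the Cauchy--Schwarz inequality,
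$$z_Fz_F^{\top}\preceq m^3\sum_{e\in E(F)}\chi_e\chi_e^{\top}\qquad\mbox{and}\qquad z_F^{\top}M^+z_F\leq m^3\cdot\frac{m}{mg}=\frac{m^3}{g}.$$
Choose one copy from each group, uniformly and independently. As all the copies are edge-disjoint, the expectation of $\sum z_Fz_F^{\top}$ over the chosen copies is at most $(m^3/g)M$. We apply Theorem~\ref{thm-MSS} to the vectors $(M^+)^{1/2}z_F$ with $a=m^3/g$. Since every $z_F$ lies in the range of $M$, we get a choice $\mathcal F$ with
$$\sum_{F\in\mathcal F}z_Fz_F^{\top}\preceq\frac{4m^3}{g}M=\frac{M}{10m}.$$
If $F$ crosses $S$, then $z_F^{\top}\mathbf 1_S$ is a non-zero integer. Since $\mathbf 1_S^{\top}M\mathbf 1_S=\partial_W(S)$, this proves (a).
\end{proof}

The next lemma rounds real numbers to multiples of $m$. The combination of lifting with orientations modulo $m$ follows Thomassen~\cite{bistars} and Merker~\cite{merker}.

\begin{lemma}\label{lem-round}
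Let $H$ be a $6m$-edge-connected graph on $V$ with all degrees even, and let $\emptyset\neq U\subseteq V$. Let $a:V\to\R$ vanish outside $U$, and suppose $a(V)\in m\Z$. Then there is $\lambda:V\to\Z$ vanishing outside $U$ such that $|a(S)-m\lambda(S)|\leq\partial_H(S)/2$ for all $S\subseteq V$.
\end{lemma}

\begin{proof}
The case $|U|=1$ is trivial. Otherwise, lift all vertices outside $U$ by Theorem~\ref{thm-mader}. This gives a $6m$-edge-connected graph $H'$ on $U$ with $\partial_{H'}(S\cap U)\leq\partial_H(S)$ for all $S$. By Theorem~\ref{thm-trees}, $H'$ is the edge-disjoint union of a spanning tree $\tau$ and a $(3m-2)$-edge-connected spanning subgraph $H''$.

Choose a flow on $\tau$ with values in $[-1/2,1/2]$ whose net outflow $b$ makes
$$p(v)=a(v)-b(v)+d(v,H'')/2$$
an integer for every $v\in U$. This can be done working inwards from the leaves. The last vertex takes care of itself because $p(U)=a(V)+e(H'')$ is an integer. As $p(U)\equiv e(H'')\pmod m$, Theorem~\ref{thm-LTWZ} gives an orientation of $H''$ for which $\lambda=(p-d^+)/m$ is integer-valued on $U$. Now
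$$a(v)-m\lambda(v)=b(v)+\big(d^+(v)-d(v,H'')/2\big).$$
Summed over $S\cap U$, the two terms have absolute value at most $\partial_\tau(S\cap U)/2$ and $\partial_{H''}(S\cap U)/2$.
\end{proof}

\begin{lemma}\label{lem-orient}
Let $W$, $H$ and $R'$ be edge-disjoint graphs on $V$, where $W$ is as in Lemma~\ref{lem-spare}, $H$ is as in Lemma~\ref{lem-round}, and $d(v,H\cup R')\leq\beta\, d(v,W)$ for all $v$. Put $q(v)=\lfloor d(v,W)/2\rfloor$, and suppose that $e(W\cup H\cup R')\equiv q(V)\pmod m$. Then we can remove edge-disjoint copies of $T$ from $W\cup H\cup R'$ so that the remaining graph has an orientation with outdegrees $q$.
\end{lemma}

\begin{proof}
Take $\mathcal F$ and $\sigma$ from Lemma~\ref{lem-spare}, and let $U=\{v:\sigma(v)>0\}$, which is non-empty by (b). The \textit{excess} $\zeta(v)=d(v,W\cup H\cup R')/2-q(v)$ satisfies
$$d(v,H)/2\leq\zeta(v)\leq\beta\, d(v,W)\qquad\mbox{and}\qquad\zeta(V)\in m\Z.$$

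We first move the excess to $U$. Each $v\in U$ keeps $d(v,H)/2$ units. By (b) and the max-flow min-cut theorem, all other excess can be routed through $W$, with at most $1/10$ on each edge, so that at most $\sigma(v)$ units of it end at each vertex $v$. The resulting function $a$ vanishes outside $U$, and
$$|\zeta(S)-a(S)|\leq\partial_W(S)/10\mbox{ for all }S,\qquad 0\leq a(v)-d(v,H)/2\leq\sigma(v)\mbox{ for }v\in U.$$
Let $\lambda$ be given by Lemma~\ref{lem-round}. Taking $S=\{v\}$ there and using (c), we get $0\leq m\lambda(v)\leq\sigma(v)+d(v,H)\leq2\sigma(v)$ for $v\in U$. So we can remove $\lambda(v)$ members of $\mathcal F$ with root $v$, for each $v$. Let $J$ be their union and $G'$ the remaining graph.

A removed copy that does not cross $S$ contributes equally to $m\lambda(S)$ and to $d(S,J)/2$. One that crosses $S$ contributes between 0 and $m$ to each. By (a), both $|m\lambda(S)-d(S,J)/2|$ and $\partial_J(S)$ are at most $\partial_W(S)/10$. Consequently,
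$$\left|\frac{d(S,G')}2-q(S)\right|=\left|\zeta(S)-\frac{d(S,J)}2\right|\leq\frac{\partial_W(S)}5+\frac{\partial_H(S)}2\leq\frac{\partial_{G'}(S)}2.$$
Thus $q(V)=e(G')$ and $q(S)\geq e(G'[S])$ for all $S$, and Hakimi's theorem applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-absorber}]
Put $\alpha_1=\eps/40$, $\alpha_2=\kappa\alpha_1/100$ and $\gamma=\beta\alpha_2/20$. By Theorem~\ref{thm-trees}, $G$ has $6m+1$ edge-disjoint spanning trees whose union has degree at most $\gamma d(v,G)$ at each vertex $v$. Let $H$ consist of $6m$ of them together with a subforest of the last one that makes all degrees even.

From $G-E(H)$ remove, one after another, an $\alpha_1$-sample $Q$, an $\alpha_1$-sample $B$, an $\alpha_2$-sample $W$ and a $2\gamma$-sample $R$, each taken in what is left. The $\alpha$-sample has degree between $\alpha d(v,G)/2$ and $2\alpha d(v,G)$ at $v$. The five graphs together use at most $\frac\eps4d(v,G)$ edges at $v$. In particular, each sample is taken from a $D_3$-spread graph, and so is $D_1$-spread. Moreover,
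$$d(v,H\cup R)\leq5\gamma\, d(v,G)\leq\beta\, d(v,W).$$

Let $n(v)=d(v,W\cup H\cup R)$, $q(v)=\lfloor d(v,W)/2\rfloor$ and $\ell(v)=n(v)-q(v)$. Note that $n(v)\leq4\alpha_2d(v,G)$. Using a balanced orientation of $B$, assign to each vertex $v$ a set of $3n(v)-4q(v)$ \textit{private} edges of $B$ at $v$, no edge being assigned twice.

For each $v$, take the graph of Lemma~\ref{lem-template} with $\ell=\ell(v)$, and call its vertex sets $X_v$, $Y_v$ and $Z_v$. Identify $Y_v$ with $2\ell(v)$ of the private edges of $v$. Identify $Z_v$ with the other $n(v)-2q(v)$ private edges together with the $n(v)$ edges of $W\cup H\cup R$ at $v$. For each $x\in X_v$, make a request for $T^-$ at $v$ which forbids the other ends of the at most 100 edges adjacent to $x$. There are $3\ell(v)\leq3n(v)\leq\kappa\, d(v,Q)$ requests at $v$, so by Lemma~\ref{lem-requests}(b) all requests have edge-disjoint answers $T_x$ in $Q$. Each $T_x$ forms a copy of $T$ with any edge adjacent to $x$.

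Let $A$ consist of $W$, $H$, all private edges and all the trees $T_x$. The first two assertions of the theorem hold by construction. For the third, let $R'\subseteq R$. Writing $V=V(G)$, we have
$$e(A\cup R')=e(W\cup H\cup R')-q(V)+3m\,\ell(V).$$
If this number is divisible by $m$, then Lemma~\ref{lem-orient} applies. So we can remove copies of $T$ from $W\cup H\cup R'$ and orient the rest with outdegrees $q$. The $q(v)$ edges leaving $v$, together with the private edges in $Z_v$, form a subset $Z_v'$ of $Z_v$ of size $\ell(v)$. Match $X_v$ onto $Y_v\cup Z_v'$, and add to each $T_x$ the edge matched to $x$. This completes a $T$-decomposition of $A\cup R'$.
\end{proof}

\section{Simple graphs}

For a simple graph, Theorem~\ref{thm-main} gives an exact cover whose multiplicity does not depend on the graph.

\begin{corollary}\label{cor-cover}
Let $T$ be any tree with $m$ edges, and let $G$ be a connected simple graph of minimum degree at least $m+Cm^{5/6}$. If $N\geq k(T)$ and $m$ divides $Ne(G)$, then there is a list of copies of $T$ in $G$ that covers every edge exactly $N$ times.
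\end{corollary}

\begin{proof}
Replace every edge by $N$ parallel edges. The result is $N$-edge-connected and $(m+Cm^{5/6})$-spread.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-frac}]
Apply Corollary~\ref{cor-cover} to each component with $N=mk(T)$, and give each entry of the list weight $1/N$.
\end{proof}

Averaging over a fractional decomposition gives the following.

\begin{corollary}
Let $T$ be any tree with $m$ edges, and let $G$ be a simple graph of minimum degree at least $m+Cm^{5/6}$ with arbitrary real weights on its edges. Then $G$ contains a copy of $T$ whose weight is at least $m$ times the average edge weight.
\end{corollary}

We do not know whether the error term is needed. It may be that minimum degree $m$ suffices in Theorem~\ref{thm-frac}, and that Theorem~\ref{thm-main} holds for $m$-spread graphs.

\end{document}
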